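# Sharp Wasserstein rates for high-order Langevin Monte Carlo without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neufeld and Zhang proved that their samplers aHOLA and aHOLLA converge, for non-convex potentials, with order $1+q/2$ in $W_1$ and $1/2+q/4$ in $W_2$. Here $q\in(0,1]$ is the Hölder exponent of the third derivative of the potential, and the constants are exponential in the dimension. We determine the exact orders. In every $W_p$, $1\le p<\infty$, and with no Hölder condition, aHOLA has order $3/2$ and aHOLLA has order $2$. Changing one exponent in the taming factor of aHOLA gives order $2$ for super-linearly growing gradients as well. Our constants are polynomial in the dimension and the log-Sobolev constant, which is dimension-free under the hypotheses used for aHOLA.

## 1. The algorithms and previous results

Let $U\in C^3(\mathbb R^d)$ and $\pi\propto e^{-U}$. Put $h=\nabla U$, $H=\nabla^2U$ and $\Upsilon=\Delta h$. For a step size $\lambda>0$ and a taming factor $\tau:\mathbb R^d\to(0,1]$, consider

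$$\theta_{n+1}=\theta_n+\lambda\phi(\theta_n)+\sqrt{2\lambda}\,\Sigma(\theta_n)^{1/2}\xi_{n+1},\tag{1}$$

$$\phi=-\tau h+\tfrac\lambda2(\tau^2Hh-\tau\Upsilon),\qquad \Sigma=I-\lambda\tau H+\tfrac{\lambda^2}3\tau^2H^2.$$

The $\xi_n$ are i.i.d. standard Gaussian vectors, independent of $\theta_0$. Write $\mu_n$ for the law of $\theta_n$. With $r$ the growth exponent of the Hessian, there are three cases.

* **(L)** $r=0$ and $\tau\equiv1$. This is aHOLLA [NZ]. Set $\alpha=2$.
* **(T$_k$)**, for $k\in\{3,4\}$: $r>0$ and $\tau(x)=\big(1+(\gamma\sqrt\lambda\,|x|^r)^k\big)^{-1/k}$ for a fixed $\gamma>0$. Set $\alpha=k/2$. Case (T$_3$) is aHOLA [NZ]. Case (T$_4$) is our modification and has the same cost per step.

The inverse temperature $\beta$ of [NZ] is removed by substituting $x=\sqrt\beta\,\theta$ and using the potential $\beta U(x/\sqrt\beta)$. This gives (1) with $\gamma=\beta^{-r/2}$.

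The best previous bounds for unadjusted overdamped schemes that I know of are as follows.

* **Super-linear gradients, non-convex $U$.** Neufeld and Zhang [NZ] obtain order $1+q/2$ in $W_1$ and $1/2+q/4$ in $W_2$, with constants $e^{O(d)}$. Lytras and Ntousis [LN] obtain order $1$ in $W_2$ and total variation, up to logarithms, for tamed Euler and midpoint schemes under a log-Sobolev inequality (LSI).
* **Lipschitz gradients, non-convex $U$.** Yang and Wang [YW] obtain a $W_2$ bias $O(d^{3/2}\lambda^{3/2})$ for Hessian-free Runge–Kutta schemes. They assume dissipativity, an LSI, and bounded derivatives of orders two to four.
* **Strongly convex $U$.** Sabanis and Zhang [SZ] obtain order $1+q/2$ in $W_2$ for the predecessor of aHOLA. Chen, Chewi, Lu and Zhang [CCLZ] obtain the bias $O(\sqrt d\,\lambda^{3/2})$ for Heun's method with a bounded Hessian.

For smooth potentials and smooth test functions, weak order two is classical [T, KP]. The recent non-convex analyses [RK, LM] of other higher-order integrators also treat $W_1$, for smoother potentials with bounded Hessian. To my knowledge, order two in $W_2$ was not known for an overdamped scheme with a non-convex $C^3$ potential, even with a Lipschitz gradient. Kinetic, Metropolis-adjusted and proximal samplers are different classes of algorithms, and we make no comparison with them.

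## 2. Results

Let $w(x)=\sqrt d+|x|$. We assume that for some $a>0$ and $K,\Lambda\ge1$:

* **(A1)** $|h|\le Kw^{r+1}$, $\ \|H\|_{\rm op}\le Kw^r$ and $\|\nabla^3U\|_{\rm op}\le Kw^r$.
* **(A2)** $H\succeq-KI$ and $x\cdot h(x)\ge a|x|^{r+2}-Kd$.
* **(A3)** $\operatorname{Ent}_\pi(f^2)\le2\Lambda\,\pi(|\nabla f|^2)$ for all smooth $f$.

Throughout, $\|\cdot\|_m$ is the $L^m$ norm of a random variable, or the $L^m(\pi)$ norm of a function.

**Theorem 1.** Assume (A1)–(A3). Let $2\le p<\infty$ and $M=d^{1+5r/2}$. There are $C,c,\lambda_0>0$, depending only on $p,r,a,K,\gamma,\Lambda$, such that in each of the three cases, for all $\lambda\le\lambda_0/M$ and $n\ge0$,

$$W_p(\mu_n,\pi)\le Ce^{-c\lambda n}\big(d+\|\theta_0\|_{2p}^2\big)+C\big(M\lambda^\alpha+M^2\lambda^{5/2}\big),$$

$$\mathrm{TV}(\mu_n,\pi)\le Ce^{-c\lambda n}\big(d+\|\theta_0\|_2^2\big)+CM\lambda^{3/2}.$$

The quantities $C$, $1/c$ and $1/\lambda_0$ are at most polynomial in $\Lambda$.

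**Corollary 2.** Under Assumptions 2 and 3 of [NZ], conditions (A1)–(A3) hold with $r=\rho+q-1$, in the notation of that paper. The constants $a,K,\Lambda$ depend only on $\beta$, the constants in those assumptions and $\max_i|\nabla^2h^{(i)}(0)|$, and not otherwise on $d$. Under Assumptions 5 and 6 of [NZ], conditions (A1)–(A3) hold with $r=0$ and some finite $\Lambda$.

Thus, under the hypotheses of [NZ] on the potential, the orders improve as follows.

| Scheme | $W_1$ in [NZ] | $W_2$ in [NZ] | Every $W_p$, here |
|---|---|---|---|
| aHOLA | $1+q/2$ | $1/2+q/4$ | $3/2$ |
| aHOLLA | $1+q/2$ | $1/2+q/4$ | $2$ |
| (T$_4$) | – | – | $2$ |

For aHOLA, the factor $e^{O(d)}$ also becomes a polynomial. The first two rows cannot be improved further.

**Theorem 3.** Let $\theta_0$ be deterministic.

1. For aHOLA and *every* $U$ satisfying (A1)–(A3) with $r>0$, there is $c_U>0$ such that $\limsup_nW_1(\mu_n,\pi)\ge c_U\lambda^{3/2}$ for all small $\lambda$. The same holds in total variation.
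2. For aHOLLA and $U=|x|^2/2$, we have $\lim_nW_1(\mu_n,\pi)\ge c\sqrt d\,\lambda^2$ for all small $\lambda$.

For $r=0$, our assumptions are those of [YW] without the bound on the fourth derivative. Our bias is $O(d\lambda^2+d^2\lambda^{5/2})$. So accuracy $\eta$ in $W_p$ takes
$$\widetilde O\big(d+d^{4/5}\eta^{-2/5}+d^{1/2}\eta^{-1/2}\big)$$
iterations, compared with $\widetilde O(d\,\eta^{-2/3})$ in [YW]. Our iterations do use higher derivatives of $U$. We do not claim that the powers of $d$ are optimal.

**Method.** We view (1) as a Langevin diffusion whose drift has an error of size $\lambda$. At stationarity, reversibility gives an exact formula for the effect of this error, and its leading part telescopes over the steps (Section 4). A bound of order $\lambda^{3/2}$ on the density then controls the departure from stationarity (Section 6).

Expanding the error along the Kolmogorov equation goes back to Talay and Tubaro [TT]. Cancellation at stationarity is used for strongly convex targets by Pedrotti and Whalley [PW] and in [CCLZ], where negative Sobolev norms also appear. Girsanov's theorem and hypercontractivity are familiar tools in Rényi analyses of the Euler scheme [VW, CELSZ].

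## 3. Preliminaries

The constants $C<\infty$ and $c\in(0,1]$ may change from line to line. They depend on the parameters in Theorem 1 and on the integrability exponents in use, but not on $d,\lambda,n$. Both $C$ and $1/c$ are at most polynomial in $\Lambda$. We always assume $M\lambda\le\lambda_0\le1$, with $\lambda_0$ small enough.

For matrices, $|\cdot|$ and "$:$" are the Frobenius norm and inner product. The bracket $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\pi)$, and $m'$ is the exponent conjugate to $m$.

Let $dX_t=-h(X_t)\,dt+\sqrt2\,dB_t$, with semigroup $P_t$ and generator $\mathcal L=\Delta-h\cdot\nabla$. The measure $\pi$ is reversible. Put
$$g=\mathcal Lh=\Upsilon-Hh.$$
By (A1), $|\Upsilon|\le Kdw^r$ and $|g|\le|\Upsilon|+|Hh|\le Cw^{2r+2}$.

**Lemma 4 (moments).** Let $N\ge1$. If $\theta_0=x$, then
$$\|w(\theta_n)\|_N\le e^{-c\lambda n}|x|+C\sqrt d.$$
The same bound, with $t$ in place of $\lambda n$, holds for any solution of $dZ_t=(-h(Z_t)+u_t)\,dt+\sqrt2\,dB_t$ with $Z_0=x$, $u$ adapted and $|u|\le1$. Also $\|w\|_N\le C\sqrt d$.

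*Proof.* It suffices to treat even exponents $2N$. By (A2), the function $F=|x|^{2N}$ satisfies $\mathcal LF+|\nabla F|\le-cF+Cd^N$. This gives the claims for $Z$ and $\pi$.

For the chain, put $\sigma=\tau w^r$. In all three cases $\sigma\le C\lambda^{-1/2}$. Hence
$$\|\Sigma\|_{\rm op}\le C,\qquad|\tau h|\le K\sigma w,\qquad|\phi+\tau h|\le C\lambda(\sigma^2w+d\sigma)\le C\sqrt\lambda\,\sigma w.$$
Therefore $y=x+\lambda\phi(x)$ satisfies
$$|y|^2\le|x|^2-2\lambda\tau\big(a|x|^{r+2}-Kd\big)+C\lambda^{3/2}\tau w^{r+2}\le|x|^2-a\lambda\tau|x|^{r+2}+C\lambda d.$$
The last step uses $\lambda d^r\le1$ and the smallness of $\lambda_0$. Since $\tau|x|^r\ge c$ for $|x|\ge1$, we get $|y|^2\le(1-c\lambda)|x|^2+C\lambda d$. Convexity then gives $|y|^{2N}\le(1-c\lambda)|x|^{2N}+C\lambda d^N$.

The noise is centred, so Taylor's formula and Young's inequality give, with the same $c$,
$$\mathbb E|\theta_1|^{2N}\le|y|^{2N}+C\lambda d|y|^{2N-2}+C(\lambda d)^N\le(1+c\lambda/2)|y|^{2N}+C\lambda d^N.$$
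Thus $\mathbb E|\theta_1|^{2N}\le(1-c\lambda/2)|x|^{2N}+C\lambda d^N$. Now iterate. ∎

Let $C^j_{\rm pol}$ denote the $C^j$ functions whose derivatives of orders $0,\dots,j$ grow polynomially. The flow $x\mapsto X_t$ is $C^2$. Its Jacobian solves $\dot J_t=-H(X_t)J_t$, so $\|J_t\|_{\rm op}\le e^{Kt}$. Its second derivative solves the same linear equation with forcing $-\nabla^3U(X_t)[J_t,J_t]$, and so has moments of polynomial growth in $x$.

Consequently $P_t$ preserves $C^1_{\rm pol}$ and $C^2_{\rm pol}$, with bounds locally uniform in $t$. Moreover $\partial_tP_tf=\mathcal LP_tf=P_t\mathcal Lf$ for $f\in C^2_{\rm pol}$. The class
$$\mathcal D=\{f\in C^2_{\rm pol}:\mathcal Lf\in C^2_{\rm pol}\}$$
contains $C_c^\infty$ and is preserved by $P_t$. For scalar or vector $f\in C^1_{\rm pol}$, the chain rule gives
$$|\nabla P_tf|\le e^{Kt}P_t|\nabla f|.\tag{2}$$

**Lemma 5 (smoothing).** Let $1<\ell<m<\infty$, $t>0$ and $f\in\mathcal D$. Then

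$$\|P_tf-\pi f\|_m\le2e^{-ct}\|f\|_m,\qquad\|\nabla P_tf\|_m\le Ct^{-1/2}e^{-ct}\|f\|_m,\tag{3}$$

$$\|f-\pi f\|_m\le C\|\nabla f\|_m,\qquad\|\nabla\partial_t^jP_tf\|_m\le Ct^{-j}e^{-ct}\|\nabla f\|_m\quad(j=0,1,2),\tag{4}$$

$$\|\nabla P_tf-P_t\nabla f\|_\ell\le Cd^{r/2}t\|\nabla f\|_m,\qquad\|\nabla^2P_tf\|_\ell\le Cd^{r/2}t^{-1/2}e^{-ct}\|\nabla f\|_m.\tag{5}$$

*Proof.* By (A3), the operator $P_t-\pi$ has norm at most $e^{-t/\Lambda}$ on $L^2(\pi)$. It has norm at most $2$ on $L^1$ and $L^\infty$. Interpolation gives the first bound in (3).

Let $F$ be continuous, vector-valued and of polynomial growth. For a constant matrix $A$, the Bismut–Elworthy–Li formula [EL] reads
$$A:\nabla P_tF(x)=\frac1{\sqrt2\,t}\,\mathbb E_x\Big[F(X_t)\cdot\int_0^tAJ_s^{\mathsf T}dB_s\Big].$$
For $t\le1$, the stochastic integral has $L^{m'}$ norm at most $C|A|\sqrt t$. This is the Burkholder–Davis–Gundy (BDG) inequality in Hilbert space, whose constant is dimension-free. Hence $|\nabla P_tF|\le Ct^{-1/2}(P_t|F|^m)^{1/m}$, and
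$$\|\nabla P_tF\|_m\le Ct^{-1/2}\|F\|_m\qquad(t\le1).\tag{6}$$
For $t>1$, apply (6) at time $1$ to $P_{t-1}f-\pi f$. This proves (3), in fact for all continuous $f$ of polynomial growth.

For $f\in C^2_{\rm pol}$ and $\psi\in C_c^\infty$, we have $\langle\mathcal LP_tf,\psi\rangle=-\langle\nabla f,\nabla P_t\psi\rangle$. So (3) with exponent $m'$ gives
$$\|\mathcal LP_tf\|_m\le Ct^{-1/2}e^{-ct}\|\nabla f\|_m.$$
Integrating in $t$ proves the first bound in (4). The case $j=0$ follows from (2) if $t\le1$, and from (3) applied to $f-\pi f$ if $t>1$. For $j=1$, apply (3) at time $t/2$ to $\mathcal LP_{t/2}f$. This argument only needs $f\in C^2_{\rm pol}$, so using it twice gives $j=2$.

Let $J_{s,t}$ be the Jacobian of the flow from time $s$ to time $t$. Then $J_t=I-\int_0^tJ_{s,t}H(X_s)\,ds$. With the Markov property this yields
$$\nabla P_tf=P_t\nabla f-\int_0^tP_s(H\nabla P_{t-s}f)\,ds.$$
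By Hölder's inequality and (4), $\|H\nabla P_{t-s}f\|_\ell\le Cd^{r/2}\|\nabla f\|_m$. This proves the first bound in (5). For $t\le1$, differentiate the last display and use (6) to obtain the second. For $t>1$, apply the case $t=1$ to $P_{t-1}f$. ∎

The next inequality is due to Peyre [P] for $p=2$ and to Ledoux [L] in general. We include the short proof of the form we need.

**Lemma 6.** Suppose the probability measure $\mu=(1+\zeta)\pi$ has a finite $p$-th moment, and $|\mu f-\pi f|\le A\|\nabla f\|_{p'}$ for all $f\in C_c^\infty$. Then $W_p(\mu,\pi)\le pA$.

*Proof.* By Hahn–Banach there is a vector field $v$ with $\|v\|_p\le A$ and $\mu f-\pi f=\langle v,\nabla f\rangle$. The curve $(1+t\zeta)\pi$ solves the continuity equation with velocity $v/(1+t\zeta)$. Its $W_p$ speed is at most the $L^p((1+t\zeta)\pi)$ norm of this velocity [AGS, Theorem 8.3.1]. Since $1+t\zeta\ge1-t$, that norm is at most $A(1-t)^{1/p-1}$. Integrate over $t\in[0,1]$. ∎

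## 4. Cancellation at stationarity

Define the Itô–Taylor remainder
$$R_s=h(X_s)-h(X_0)-s\,g(X_0)-\sqrt2\,H(X_0)B_s,\qquad0\le s\le\lambda.$$
In this section $X_0\sim\pi$. By Itô's formula,
$$R_s=\int_0^s\big(g(X_u)-g(X_0)\big)du+\sqrt2\int_0^s\big(H(X_u)-H(X_0)\big)dB_u.$$
We have $\|X_u-X_0\|_N\le C\sqrt{\lambda d}$ and
$$|H(X_u)-H(X_0)|\le K\sqrt d\,\big(w(X_0)+w(X_u)\big)^r|X_u-X_0|.$$
So the BDG inequality gives, for every $N$,
$$\|R_s\|_N\le C\lambda d^{r+1}.\tag{7}$$

**Lemma 7.** For $1<\ell<m<\infty$, $f\in\mathcal D$ and $s\le\lambda$,
$$\Big|\mathbb E[R_s\cdot\nabla f(X_s)]-\int_0^s\langle g,\nabla(P_s-P_u)f\rangle\,du\Big|\le C\lambda^2\big(d^{1+3r/2}\|\nabla f\|_m+d^{r+1/2}\|\nabla^2f\|_\ell\big).$$

*Proof.* We first show that every vector field $v\in C^1_{\rm pol}$ satisfies the exact identity
$$\mathbb E[R_s\cdot v(X_s)]=\int_0^s\langle g,(P_s-P_u)v\rangle\,du-2\mathcal E,\tag{8}$$
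where
$$\mathcal E=\int_0^s\mathbb E\Big[H(X_0):\big((\nabla P_{s-u}v)(X_u)\,(I-J_u)\big)\Big]du.$$
By mollification we may assume $v\in C^2_{\rm pol}$. Reversibility gives
$$\mathbb E[(h(X_s)-h(X_0))\cdot v(X_s)]=\langle h-P_sh,v\rangle=-\int_0^s\langle g,P_uv\rangle\,du.$$
Also $\mathbb E[g(X_0)\cdot v(X_s)]=\langle g,P_sv\rangle$.

For the last term of $R_s$, use the representation
$$v(X_s)=P_sv(X_0)+\sqrt2\int_0^s(\nabla P_{s-u}v)(X_u)\,dB_u$$
and the chain rule $\nabla P_sv(x)=\mathbb E_x[(\nabla P_{s-u}v)(X_u)J_u]$. They give
$$\sqrt2\,\mathbb E[H(X_0)B_s\cdot v(X_s)]=2\int_0^s\mathbb E[H(X_0):(\nabla P_{s-u}v)(X_u)]\,du=2s\langle H,\nabla P_sv\rangle+2\mathcal E.$$
Integration by parts gives $\langle H,\nabla P_sv\rangle=-\langle g,P_sv\rangle$. Combining the three terms proves (8).

Now take $v=\nabla f$. By (5) and $\|g\|_{\ell'}\le Cd^{r+1}$, replacing $(P_s-P_u)\nabla f$ by $\nabla(P_s-P_u)f$ in (8) costs at most $C\lambda^2d^{1+3r/2}\|\nabla f\|_m$.

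Finally, $|H|\le K\sqrt d\,w^r$ and $\|I-J_u\|_{\rm op}\le C\int_0^uw(X_t)^r\,dt$. So (2) and Hölder's inequality give $|\mathcal E|\le C\lambda^2d^{r+1/2}\|\nabla^2f\|_\ell$. ∎

The accumulated effect of the remainder over $n$ steps is
$$S_n(f)=\sum_{j=1}^n\int_0^\lambda\mathbb E\big[R_s\cdot\nabla P_{j\lambda-s}f(X_s)\big]ds.$$

**Proposition 8.** For $1<m<\infty$, $f\in\mathcal D$ and all $n$,
$$|S_n(f)|\le CM\lambda^2\|\nabla f\|_m\qquad\text{and}\qquad|S_n(f)|\le CM\lambda^{3/2}\|f\|_m.$$

*Proof.* For the first bound we may assume $\|\nabla f\|_m=1$. Fix $\ell\in(1,m)$ and apply Lemma 7 to each $P_{j\lambda-s}f$. By (4) and (5), the errors add up to at most
$$C\lambda^2d^{1+3r/2}\int_0^\infty(1+t^{-1/2})e^{-ct}dt\le CM\lambda^2.$$
With $G(t)=\langle g,\nabla P_tf\rangle$, the main terms add up to $\sum_{j=1}^nI_j$, where
$$I_j=\int_0^\lambda(\lambda-t)\big(G(j\lambda)-G(j\lambda-t)\big)dt.$$
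By (4), $|G(t)|\le CM$ and $|G''(t)|\le CMt^{-2}$. In particular $|I_1|\le CM\lambda^2$.

For $j\ge2$, replace $G$ by its linear interpolant on $[(j-1)\lambda,j\lambda]$. This gives
$$\Big|I_j-\frac{\lambda^2}6\big(G(j\lambda)-G((j-1)\lambda)\big)\Big|\le\lambda^4\sup_{t\ge(j-1)\lambda}|G''(t)|\le\frac{CM\lambda^2}{(j-1)^2}.$$
The differences of $G$ telescope and the errors are summable. This proves the first bound.

For the second, write $S_n(f)=S_1(f)+S_{n-1}(P_\lambda f)$. By (7) and (3), $|S_1(f)|\le CM\lambda^{3/2}\|f\|_m$. For the other term, use the first bound and $\|\nabla P_\lambda f\|_m\le C\lambda^{-1/2}\|f\|_m$. ∎

## 5. A clipped version of the scheme

When $r>0$, the density $d\mu_n/d\pi$ need not lie in $L^2(\pi)$. We therefore compare (1) with an auxiliary process whose drift error is bounded.

Let $\kappa\in(0,1]$. It will be fixed in Section 6, with $1/\kappa$ polynomial in $\Lambda$. From now on $C$ and $1/\lambda_0$ may depend polynomially on $1/\kappa$. The constants of Sections 3 and 4 do not depend on $\kappa$.

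With all coefficients evaluated at $x$, put
$$b_s(x,B)=-\tau h-s(\tau\Upsilon-\tau^2Hh)-\sqrt2\,\tau HB_s,\qquad Y_s=x+\int_0^sb_t(x,B)\,dt+\sqrt2B_s.$$
Then $Y_\lambda$ is Gaussian with mean $x+\lambda\phi(x)$ and covariance $2\lambda\Sigma(x)$, so it realises one step of (1). Its drift error is
$$\delta_s=h(Y_s)+b_s(x,B).$$

**Lemma 9.** For every $N$ there is $N_*=N_*(N,r)$ such that
$$\mathbb P_x\Big(\sup_{s\le\lambda}|\delta_s|>\kappa\Big)\le C\lambda^N\big(w(x)/\sqrt d\big)^{N_*}.$$

*Proof.* Put $w=w(x)$, $\omega=w/\sqrt d\ge1$, $B^*=\sup_{s\le\lambda}|B_s|$ and $Y^*=\sup_{s\le\lambda}|Y_s-x|$. By (A1) and $1-\tau\le C\sqrt\lambda\,w^r$,
$$Y^*\le C\lambda\big(w^{r+1}+\lambda w^{2r+2}+w^rB^*\big)+\sqrt2B^*,$$
$$\sup_s|\delta_s|\le K(w+Y^*)^rY^*+C\big(\sqrt\lambda\,w^{2r+1}+\lambda w^{2r+2}+w^rB^*\big).$$

Suppose $r>0$. Since $\|B^*\|_m\le C\sqrt{\lambda d}$, there is $N_1=N_1(r)$ such that, for every $m$,
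$$\big\|\sup_s|\delta_s|\big\|_m\le C\omega^{N_1}\sqrt{\lambda d^{2r+1}}\le C\omega^{N_1}\lambda^{r/(10r+4)}.$$
The last step uses $d^{1+5r/2}\le1/\lambda$. Markov's inequality with large $m$ proves the claim.

Suppose $r=0$. Then $\tau=1$, $|\Upsilon|\le Kd$ and $|Hh|\le K^2w$. The same computation gives
$$\sup_s|\delta_s|\le C_1(B^*+\lambda w+\lambda d),$$
with $C_1$ depending only on $K$. If $C_1\lambda w>\kappa/4$, then $4C_1\sqrt\lambda\,\omega/\kappa>1$, and the claim is trivial with $N_*=2N$.

Otherwise, note that $\mathbb EB^*\le2\sqrt{\lambda d}$. For small $\lambda_0$ we thus have $C_1(\mathbb EB^*+\lambda d)\le\kappa/4$, and the event forces $B^*-\mathbb EB^*>\kappa/(2C_1)$. By Gaussian concentration this has probability at most $\exp(-\kappa^2/(8C_1^2\lambda))\le C\lambda^N$. ∎

Let $\Pi$ be the projection onto the closed ball of radius $\kappa$ about the origin. Define the *clipped process* on $[0,\lambda]$ by
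$$dZ_s=(-h(Z_s)+u_s)\,ds+\sqrt2\,dB_s,\qquad u_s=\Pi\big(h(Z_s)+b_s(Z_0,B)\big),\tag{9}$$
and repeat the construction on each later step. Pathwise, (9) is an ODE for $Z-\sqrt2B$ with a locally Lipschitz right-hand side. The Lyapunov bound in Lemma 4 excludes explosion.

The sequence $(Z_{n\lambda})$ is a Markov chain. By uniqueness, $Z=Y$ on any step where they start at the same point and $\sup_s|\delta_s|\le\kappa$.

Along the diffusion $X$, we have $h(X_s)+b_s(X_0,B)=R_s+\Gamma_s$. Here
$$\Gamma_s=(1-\tau)\big(h+s\Upsilon+\sqrt2HB_s\big)-s(1-\tau^2)Hh$$
is the taming error, with coefficients evaluated at $X_0$. It vanishes in case (L). In case (T$_k$) we have $1-\tau\le C\lambda^{k/2}w^{kr}$. So for $X_0\sim\pi$,
$$\|\Gamma_s\|_N\le C\lambda^{k/2}d^{((k+1)r+1)/2}\le C\min\{M\lambda^\alpha,\ \lambda d^{r+1}\}.\tag{10}$$

**Lemma 10.** There is an adapted functional $(V_s)_{s\le\lambda}$ of $(X_0,B)$ such that, for every $x$, every bounded vector field $v$ and every $N\ge2$,
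$$\mathbb E_x[u_s\cdot v(Z_s)]=\mathbb E_x[V_s\cdot v(X_s)],\qquad(\mathbb E_x|V_s|^N)^{1/N}\le e^{N/4}\kappa.\tag{11}$$
If $X_0\sim\pi$, then
$$\|V_s\|_N\le CM\lambda,\qquad\|V_s-R_s-\Gamma_s\|_N\le C\big(M\lambda^2+M^2\lambda^{5/2}\big).\tag{12}$$

*Proof.* Define $\hat u$ and $y$ by
$$\hat u_s=\Pi(y_s),\qquad y_s=R_s+\Gamma_s+(\tau H)(X_0)\int_0^s\hat u_t\,dt.$$
Pathwise, this is a Lipschitz ODE for $\int_0^s\hat u_t\,dt$. Put
$$D_s=\exp\Big(\frac1{\sqrt2}\int_0^s\hat u_t\cdot dB_t-\frac14\int_0^s|\hat u_t|^2dt\Big),\qquad V_s=D_s\hat u_s.$$
Under $\widehat{\mathbb P}=D_\lambda\mathbb P$, the process $\hat B=B-2^{-1/2}\int_0^\cdot\hat u_t\,dt$ is a Brownian motion. Moreover $y_s=h(X_s)+b_s(X_0,\hat B)$. So $(X,\hat u)$ solves (9) driven by $\hat B$, which proves the identity in (11). The bound in (11) follows from $\mathbb E_xD_s^N\le\exp(N^2\kappa^2\lambda/4)$.

Now let $X_0\sim\pi$. By (7), (10) and $|\hat u|\le1$,
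$$\|\hat u_s\|_N\le\|y_s\|_N\le C\lambda d^{r+1}\quad\text{for every }N.$$
Hölder's inequality gives $\|V_s\|_N\le C\lambda d^{r+1}$ and
$$\|y_s-R_s-\Gamma_s\|_N\le C\lambda^2d^{1+3r/2}.$$
Since $D_s-1=2^{-1/2}\int_0^sV_t\cdot dB_t$, the BDG inequality gives $\|D_s-1\|_N\le C\lambda^{3/2}d^{r+1}$. Therefore
$$\|V_s-\hat u_s\|_N\le C\lambda^{5/2}d^{2r+2}.$$

It remains to bound $\hat u_s-y_s$, which vanishes outside $A=\{\sup_t|y_t|>\kappa\}$. On $A$, the unclipped step driven by $\hat B$ must have $\sup_t|\delta_t|>\kappa$. Lemma 9 therefore gives $\widehat{\mathbb P}(A)\le C\lambda^{8N}$. By Cauchy–Schwarz,
$$\mathbb P(A)\le(\mathbb ED_\lambda^{-1})^{1/2}\,\widehat{\mathbb P}(A)^{1/2}\le C\lambda^{4N}.$$
Thus $\|\hat u_s-y_s\|_N\le\|y_s\|_{2N}\,\mathbb P(A)^{1/(2N)}\le C\lambda^2$. Adding the three error bounds proves (12). ∎

## 6. Proof of Theorem 1

Put $m=2p\ge4$ and
$$\varepsilon=M\lambda^\alpha+M^2\lambda^{5/2}.$$
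Then $d\lambda^2\le\varepsilon\le2M\lambda^{3/2}$. By (10) and (12), $\|V_s-R_s\|_N\le C\varepsilon$ at stationarity. We write $(1+\zeta_n)\pi$ for the law of $Z_{n\lambda}$.

### Step 1. The density from a warm start

Assume $\zeta_0\in L^m(\pi)$. We claim that, for small $\kappa$,
$$\|\zeta_n\|_m\le4e^{-c\lambda n}\|\zeta_0\|_m+CM\lambda^{3/2}.\tag{13}$$

Suppose $\zeta_0,\dots,\zeta_{n-1}\in L^m(\pi)$, and let $f\in C_c^\infty$. Apply Itô's formula to $P_{n\lambda-t}f(Z_t)$, and use the Markov property and (11) on each step. With $X_0\sim\pi$ on the right-hand side,
$$\begin{aligned}\mathbb Ef(Z_{n\lambda})-\pi f={}&\langle\zeta_0,P_{n\lambda}f-\pi f\rangle+S_n(f)\\&+\sum_{j=1}^n\int_0^\lambda\mathbb E\Big[\big(V_s-R_s+\zeta_{n-j}(X_0)V_s\big)\cdot\nabla P_{j\lambda-s}f(X_s)\Big]ds.\end{aligned}\tag{14}$$

Conditioning on $X_0$ and using (11) gives $\|\zeta_{n-j}(X_0)V_s\|_m\le e^{m/4}\kappa\|\zeta_{n-j}\|_m$. We bound each term of (14) by a multiple of $\|f\|_{m'}$, using (3) and the second bound of Proposition 8. By duality, $\zeta_n$ exists in $L^m(\pi)$ and
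$$\|\zeta_n\|_m\le2e^{-c\lambda n}\|\zeta_0\|_m+CM\lambda^{3/2}+\sum_{j=1}^nk_j\|\zeta_{n-j}\|_m,$$
where
$$k_j=C_2\kappa\int_{(j-1)\lambda}^{j\lambda}t^{-1/2}e^{-ct}dt.$$
Here $c$ and $C_2$ do not depend on $\kappa$. Our first requirement on $\kappa$ is that it be small enough to ensure $\sum_{j\ge1}k_je^{cj\lambda/2}\le1/2$ for all $\lambda\le1$. Induction then gives
$$\|\zeta_n\|_m\le4e^{-c\lambda n/2}\|\zeta_0\|_m+2CM\lambda^{3/2},$$
which is (13) after renaming constants.

### Step 2. The Wasserstein distance from a warm start

Now bound (14) by a multiple of $\|\nabla f\|_{p'}$. Use (3), (4) and the first bound of Proposition 8. For the last term use
$$\|\zeta_{n-j}(X_0)V_s\|_p\le\|\zeta_{n-j}\|_m\|V_s\|_m\le CM\lambda\|\zeta_{n-j}\|_m.$$
Lemma 6 and then (13) give
$$\begin{aligned}W_p(\mathrm{Law}(Z_{n\lambda}),\pi)&\le Ce^{-c\lambda n}\|\zeta_0\|_m+C\varepsilon+CM\lambda\sum_{j=1}^n\lambda e^{-c\lambda j}\|\zeta_{n-j}\|_m\\&\le Ce^{-c\lambda n}\|\zeta_0\|_m+C\varepsilon.\end{aligned}\tag{15}$$

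### Step 3. The clipped process from a point

Let $\nu=\sqrt{m'}>1$. We use two standard results.

* **Gross's theorem** [G]. Under (A3), $\|P_TF\|_{2/\nu}\le\|F\|_\nu$ whenever $e^{2T/\Lambda}\ge(2/\nu-1)/(\nu-1)$.
* **Wang's Harnack inequality** [W]. If $H\succeq-KI$ and $F\ge0$, then
$$(P_TF(x))^\nu\le P_T(F^\nu)(z)\,\exp\Big(\frac{\nu K|x-z|^2}{2(\nu-1)(1-e^{-2KT})}\Big).$$

Choose a multiple $T$ of $\lambda$ that satisfies Gross's condition and $1\le T\le C_3\Lambda$, where $C_3$ depends only on $p$. Our second and last requirement on $\kappa$ is
$$\exp\big(\kappa^2C_3\Lambda/(4(\nu-1))\big)\le2.$$
Since $|u|\le\kappa$, Girsanov's theorem and Hölder's inequality give, for bounded $f\ge0$,
$$\mathbb E_xf(Z_T)\le2\big(P_T(f^\nu)(x)\big)^{1/\nu}.\tag{16}$$

Divide the Harnack inequality by its exponential factor and integrate against $\pi(dz)$. Jensen's inequality then gives $P_TF(x)\le e^{Cw(x)^2}\|F\|_\nu$. Taking $F=f^\nu$ in (16) shows that
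$$\mathbb E_xf(Z_T)\le e^{Cw(x)^2}\|f\|_{m'}.$$
So, if $Z_0=x$ and $\varrho_j$ is the density of $Z_{jT}$ relative to $\pi$, then $\log\|\varrho_1\|_m\le Cw(x)^2$.

Next integrate (16) against $\varrho_j\pi$. Cauchy–Schwarz and Gross's theorem give
$$\|\varrho_{j+1}\|_m\le2\|\varrho_j\|_2\le2\|\varrho_j\|_1^{1/3}\|\varrho_j\|_4^{2/3}\le2\|\varrho_j\|_m^{2/3}.$$
Hence $\log\|\varrho_j\|_m\le3\log2+C(2/3)^{j-1}w(x)^2$. The density therefore has $L^m$ norm at most $8e$ at some grid time $t_x\le C_4(1+\log w(x))$.

Decrease $c$ so that $cC_4\le1$. Then $e^{ct_x}\le e\,w(x)$. For $n\lambda\ge t_x$, apply (13) and (15) from time $t_x$. For $n\lambda<t_x$, use $\mathrm{TV}\le1$ and the bound $W_p\le Cw(x)$ from Lemma 4. For all $x$ and $n$ we obtain
$$\begin{aligned}W_p(\mathrm{Law}_x(Z_{n\lambda}),\pi)&\le Cw(x)^2e^{-c\lambda n}+C\varepsilon,\\ \mathrm{TV}(\mathrm{Law}_x(Z_{n\lambda}),\pi)&\le Cw(x)^2e^{-c\lambda n}+CM\lambda^{3/2}.\end{aligned}\tag{17}$$

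### Step 4. Removing the clipping

We show that (17) also holds for $\theta_n$ when $\theta_0=x$. Take $N_*\ge2p$ from Lemma 9 with $N=4p+2$. Let $c_1$ be the rate in Lemma 4 for the exponent $N_*$.

If $e^{-c_1\lambda n/2}|x|>1$, the claim follows from $\mathrm{TV}\le1$ and $W_p(\mu_n,\pi)\le Cw(x)$.

Otherwise $\|w(\theta_j)\|_{N_*}\le C\sqrt d$ for all $j\ge n/2$. Put $n_0=\min\{\lfloor n/2\rfloor,\lceil\lambda^{-2}\rceil\}$. Start $Z$ at $\theta_{n-n_0}$, and drive both processes with the same Brownian motion. Lemma 9 and a union bound give
$$\mathbb P(\theta_n\ne Z_{n_0\lambda})\le Cn_0\lambda^{4p+2}\le C\lambda^{4p}.$$
By Hölder's inequality and Lemma 4,
$$\|\theta_n-Z_{n_0\lambda}\|_p\le C\sqrt d\,\lambda^2\le C\varepsilon.$$

Both $W_p^p$ and TV are convex under mixtures, so we may apply (17) to $Z_{n_0\lambda}$ conditionally on its starting point. The transient term is at most
$$Cde^{-c\lambda n_0}\le Cd\big(e^{-c\lambda n/2}+e^{-c/\lambda}\big)\le Cde^{-c\lambda n/2}+C\varepsilon.$$
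This proves (17) for $\theta_n$. Mixing over the law of $\theta_0$ proves Theorem 1. ∎

## 7. Proof of Corollary 2

The rescaling in Section 1 changes the constants only by factors depending on $\beta$, so take $\beta=1$.

Assumption 2 of [NZ] contains the required bounds on $h$ and $H$. It also gives $|\nabla^2h^{(i)}(x)|\le\mathsf K_0(1+|x|)^{r-1}$ for each $i$, where $r>1$ [NZ, Remark 2.2]. Hence
$$\|\nabla^3U\|_{\rm op}\le\sqrt d\,\mathsf K_0(1+|x|)^{r-1}\le\mathsf K_0w^r,$$
and (A1) holds.

Assumption 3 of [NZ] states that, for some $a_0,b_0>0$ and $0\le\bar r<r$,
$$(x-z)\cdot(h(x)-h(z))\ge|x-z|^2\big(a_0(|x|^r+|z|^r)-b_0(|x|^{\bar r}+|z|^{\bar r})\big).$$
Letting $z\to x$ gives $H(x)\succeq(a_0|x|^r-b_1)I$, with $b_1\ge0$ depending only on $a_0,b_0,r,\bar r$. Integrating along rays and using the bound on $|h(0)|$ gives (A2).

For (A3), let $A=2(b_1+1)$ and choose $s$ with $a_0(s/2)^r=b_1+1+A$. Put $F(x)=-As^2e^{-|x|^2/(2s^2)}$. Then
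$$\nabla^2F=Ae^{-|x|^2/(2s^2)}\big(I-xx^{\mathsf T}/s^2\big).$$
This is $\succeq(A/2)I$ on $\{|x|\le s/2\}$ and $\succeq-AI$ everywhere. So $\nabla^2(U+F)\succeq I$, while $F$ has oscillation $As^2$. The Bakry–Émery criterion and the Holley–Stroock perturbation lemma [BGL] give (A3) with $\Lambda=e^{As^2}$, which does not involve $d$.

Assumptions 5 and 6 of [NZ] make $h$ and $H$ Lipschitz and $h$ dissipative. This gives (A1) and (A2) with $r=0$. Dissipativity with a bounded Hessian implies an LSI by the Lyapunov criterion of [CGW]; see also [RRT]. In this case $\Lambda$ may depend on $d$. ∎

## 8. Proof of Theorem 3

**Part 1.** In this proof constants may depend on $U$, $d$, $\theta_0$ and the test function. Let $Q$ be the transition kernel of aHOLA.

Integration by parts gives $\pi(|x|^{3r}\,x\cdot h)=(d+3r)\,\pi(|x|^{3r})>0$. Cutting off $|x|^2/2$ smoothly at a large radius, we obtain $f\in C_c^\infty$ with
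$$A:=\tfrac{\gamma^3}3\,\pi\big(|x|^{3r}h\cdot\nabla f\big)>0.$$

*The one-step defect at stationarity.* By Lemma 9, by (14) with $n=1$ and $\zeta_0=0$, and by (12),
$$\pi(Qf-f)=S_1(f)+\int_0^\lambda\mathbb E[\Gamma_s\cdot\nabla P_{\lambda-s}f(X_s)]\,ds+O(\lambda^3).$$
For this fixed $f$, the functions $\nabla P_tf$, $\nabla^2P_tf$ and $\nabla P_t\mathcal Lf$ are bounded in every $L^m(\pi)$, uniformly in $t\le1$. Lemma 7 therefore gives $S_1(f)=O(\lambda^3)$.

In $L^2$, uniformly in $s\le\lambda$,
$$\Gamma_s=\tfrac{\gamma^3}3\lambda^{3/2}|X_0|^{3r}h(X_0)+O(\lambda^2),\qquad\nabla P_{\lambda-s}f(X_s)=\nabla f(X_0)+O(\sqrt\lambda).$$
Hence
$$\pi(Qf-f)=A\lambda^{5/2}+O(\lambda^3).\tag{18}$$

*From the defect to the bias.* Taylor's formula gives
$$h(Y_s)=h(x)+\sqrt2H(x)B_s+O(\lambda),\qquad b_s=-h(x)-\sqrt2H(x)B_s+O(\lambda).$$
These expansions hold in $L^1(\mathbb P_x)$, with constants polynomial in $w(x)$. So $\mathbb E_x|\delta_s|\le C\lambda w(x)^N$ for some $N$. By Itô's formula,
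$$Qf(x)-f(x)=\int_0^\lambda\mathbb E_x[\mathcal Lf(Y_s)+\delta_s\cdot\nabla f(Y_s)]\,ds.$$
Since $\mathcal Lf\in C_c^2$, a second application of Itô's formula gives, after enlarging $N$,
$$Qf-f=\lambda\mathcal Lf+\psi_\lambda,\qquad|\psi_\lambda|\le C\lambda^2w^N.$$
By Cauchy–Schwarz, Lemma 4 and the total variation bound of Theorem 1,
$$\limsup_n|(\pi-\mu_n)(\psi_\lambda)|\le C\lambda^2\limsup_n\mathrm{TV}(\mu_n,\pi)^{1/2}\le C\lambda^{11/4}.$$

The Cesàro means of $\mu_n(Qf-f)=\mu_{n+1}f-\mu_nf$ tend to zero. Taking Cesàro means of $(\pi-\mu_n)(Qf-f)$ and using (18), we get
$$\limsup_n|(\pi-\mu_n)(\mathcal Lf)|\ge A\lambda^{3/2}-C\lambda^{7/4}.$$
The function $\mathcal Lf$ is bounded and Lipschitz, so both lower bounds follow.

**Part 2.** Here
$$\theta_{n+1}=(1-\lambda+\lambda^2/2)\theta_n+\sqrt{2\lambda(1-\lambda+\lambda^2/3)}\,\xi_{n+1}.$$
Thus $\mu_n$ converges in $W_1$ to $\mathcal N(0,s_\lambda^2I)$, where
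$$s_\lambda^2=\frac{1-\lambda+\lambda^2/3}{1-\lambda+\lambda^2/2-\lambda^3/8}=1-\frac{\lambda^2}6+O(\lambda^3).$$
Testing against the $1$-Lipschitz function $|x|$ gives $\lim_nW_1(\mu_n,\pi)\ge(1-s_\lambda)\,\mathbb E|\xi_1|\ge c\sqrt d\,\lambda^2$. ∎
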